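\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\H{\mathsf{H}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\A{\mathsf{A}}
\def\m{\mathsf{m}}
\def\cV{\mathcal{V}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\oM{\overline{\mathcal{M}}}
\def\ev{\mathrm{ev}}
\def\vir{\mathrm{vir}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Res}{Res}

\title{Quantum Euler class of zero loci\\ in flag varieties and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

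\begin{document}

\maketitle

\begin{abstract}
We give closed formulas for the quantum Euler class of the zero locus $X$ of a section of a vector bundle $V$ on a smooth projective variety $Y$. They cover all ample bundles on any $Y$, all sums of globally generated irreducible homogeneous bundles on any flag variety, and all sums of nef line bundles on any toric variety. They hold in big quantum cohomology along the classes coming from $Y$, with no condition on the dimension or the canonical class of $X$. All three follow from a Gauss--Bonnet formula valid for every semiample $V$. For Fano complete intersections in a projective space we recover Cela's theorem in index at least two and correct it in index one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantum Euler class of a variety}

Let $X$ be a smooth complex projective variety of dimension $r$, with quantum product $\star$. All (co)homology has rational coefficients. Choose a homogeneous basis $\{\gamma_j\}$ of $H^*(X)$ and define $\gamma_k^\vee$ by $\int_X\gamma_j\cup\gamma_k^\vee=\delta_{jk}$. The \textbf{quantum Euler class} of Abrams \cite{Abr} is the even class
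$$
\E=\sum_j\gamma_j^\vee\star\gamma_j .
$$
It is characterized by the identity
\begin{equation}\label{eq:str}
\int_X\E\cup a=\Str\big(a\star\mid H^*(X)\big)\qquad\text{for all even }a,
\end{equation}
where $\Str$ is the trace on the even part minus the trace on the odd part. Buch and Pandharipande \cite{BP} showed that $\E$ governs the virtual Tevelev degrees of $X$ in every genus.

Suppose that $X$ is cut out in a variety $Y$. The quantum Lefschetz theorem describes the products of classes restricted from $Y$. This is not enough to find $\E$, because the supertrace involves all of $H^*(X)$. For Fano complete intersections of dimension at least $3$ in a projective space, a formula was conjectured in \cite{BP} and proved by Cela \cite{Ce}; it is used in \cite{LW}. In that setting the remaining cohomology lies in the middle degree and the hyperplane class acts on it by a scalar. In general it is spread over many degrees and many eigenvalues.

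In this paper we compute $\E$ in this more general situation (Theorems \ref{main} and \ref{GB}). The contribution of the cohomology that does not come from $Y$ is expressed by finitely many integers, which are Chern numbers or volumes of polytopes.

We mention some related work. In \cite{CMP,BP} the class $\E$ is studied for flag varieties themselves; in \cite{Hu,ABPZ} primitive insertions are treated for complete intersections in a projective space; in \cite{FL,GZZ} higher genus forms of quantum Lefschetz are developed, for hypersurfaces and for projective complete intersections respectively; and in \cite{ACG,BGKM} quantum multiplication on the restricted cohomology is computed for zero loci in flag varieties and toric varieties.

\subsection{Preliminary results on zero loci}

Throughout, $Y$ is a smooth connected projective variety, $V$ is a vector bundle of rank $c\geq1$ on $Y$, and $s\in\Gamma=H^0(Y,V)$ is a transverse section with nonempty zero locus
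$$
\iota:X\hookrightarrow Y .
$$
Let $\T$ be the total space of $V^\vee$. We assume that $V$ is \textbf{semiample}, that is, $\T$ is proper over an affine variety. Then
$$
\phi:\T\to\A=\mathrm{Spec}\,H^0(\T,\cO)
$$
is projective with connected fibres $Z_x=\phi^{-1}(x)$, and the zero section $Y$ is the fibre over a point $0\in\A$. A globally generated bundle is semiample, since $\T$ is then closed in $Y\times\Gamma^\vee$. An ample bundle is semiample, and for it $\phi$ is an isomorphism away from the zero section \cite{Ha}.

\subsubsection{Restricted cohomology}

Let $\tau$ be a formal even class of $Y$. Let $\Lambda$ be the ring of power series in the coordinates of $\tau$ and in the $q^\beta$, for $\beta\in H_2(Y,\mathbb Z)$ effective. We extend scalars to $\Lambda$ without changing notation. From now on $\star$ is the big quantum product of $X$ at $\iota^*\tau$, and curve classes of $X$ are recorded by their images in $Y$. The small product is the case $\tau=0$.

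\begin{lemma}\label{restricted}
If $V$ is globally generated, then $\E\in\iota^*H^*(Y)$, and $\iota_*$ is injective on $\iota^*H^*(Y)$. In particular $\iota_*\E$ determines $\E$.
\end{lemma}
\begin{proof}
The universal zero locus in $Y\times\P(\Gamma)$ is a projective bundle over $Y$. By the global invariant cycle theorem \cite[Theorem 4.1.1]{De}, the monodromy invariants in $H^*(X)$ are therefore exactly $\iota^*H^*(Y)$. The class $\E$ is invariant, by deformation invariance of Gromov--Witten theory. The monodromy is semisimple \cite[Theorem 4.2.6]{De}, so the intersection form is nondegenerate on the invariants. This gives the injectivity.
\end{proof}

\subsubsection{Twisted quantum cohomology}

Let $\pi$ and $f$ be the universal curve and map over $\oM_{0,n}(Y,\beta)$. Since $V$ is nef, $\cV=\pi_*f^*V$ is a vector bundle and the evaluations $\rho_i:\cV\to\ev_i^*V$ are surjective. For $a,b\in H^*(Y)$ put
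$$
a\bullet b=\sum_{\beta,n}\frac{q^\beta}{n!}\,\ev_{2*}\Big(\ev_3^*a\cup\ev_1^*b\cup\prod_{j>3}\ev_j^*\tau\cup e(\ker\rho_1)\cap[\oM_{0,n+3}(Y,\beta)]^{\vir}\Big).
$$
The same expression with $\ker\rho_2$ in place of $\ker\rho_1$ defines the twisted product $a\star_Vb$. The resulting ring $QH^*(Y,V)$ is associative, and $\iota^*:QH^*(Y,V)\to QH^*(X)$ is a ring homomorphism \cite{P,IMM}. For even $a$, the operator $a\bullet$ is the transpose of $a\star_V$ for the intersection form of $Y$. Thus $\bullet$ is an action of the even part of $QH^*(Y,V)$.

These operations depend only on $(Y,V)$. For flag varieties and toric varieties they are computed by torus localization, and we regard them as known.

\subsection{Statement of the main Theorem}

\begin{definition}
A closed subset $Z\subset Y$ is \textbf{admissible} if $H^*(Y)\to H^*(Z)$ is onto and its kernel is preserved by $a\bullet$ for every even $a$. In that case choose a homogeneous basis $\{\gamma_j\}$ of $H^*(Y)$ such that the $\gamma_j$ with $j\in J$ restrict to a basis of $H^*(Z)$ and the others restrict to zero. We set
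$$
\E_Z=\sum_{j\in J}\gamma_j^\vee\bullet\gamma_j .
$$
\end{definition}

Exchanging the second and third markings gives
\begin{equation}\label{eq:EZ}
\int_Y\E_Z\cup a=\Str\big(a\bullet\mid H^*(Z)\big)\qquad\text{for all even }a.
\end{equation}
Hence $\E_Z$ depends only on the kernel of restriction. We need two further pieces of notation.

\medskip
\noindent\textbf{Flag varieties.} Let $Y=G/P$ with $G$ semisimple and simply connected. Embed $Y$ in $\P(U)$ as the orbit of a highest weight line of an irreducible module $U$, and let $\Pi$ be the convex hull of the weights of $U$. For a nonempty face $F$ of $\Pi$, let $U_F$ be the sum of the weight spaces with weight in $F$, and put $Z_F=Y\cap\P(U_F)$. The $G$-translates of $Z_F$ are parametrized by a flag variety $Y_F$. Let $V_F$ be the homogeneous bundle on $Y_F$ whose fibre at a translate $Z$ is $H^0(Z,V^\vee)^\vee$, and put
$$
\chi_F=\int_{Y_F}\frac{c(T_{Y_F})\,e(V_F)}{c(V_F)} .
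$$

\noindent\textbf{Toric varieties.} Let $Y$ be toric, with ray generators $b_1,\dots,b_n$ and divisors $D_1,\dots,D_n$. Let $V=L_1\oplus\dots\oplus L_c$, where $L_j=\cO(\sum_ia_{ji}D_i)$ is nef with polytope $P_j$. The Cayley polytope $\Theta$ is the convex hull of the sets $P_j\times\{e_j\}$, where $e_1,\dots,e_c$ is the standard basis of $\mathbb Z^c$. Put $D_{n+j}=-c_1(L_j)$ and
$$
\ell_i(u,y)=\langle u,b_i\rangle+\sum_ja_{ji}y_j\quad(i\le n),\qquad \ell_{n+j}(u,y)=y_j .
$$
For a face $\theta$ of $\Theta$, let $I_\theta$ be the set of $i\le n+c$ such that $\ell_i$ is not identically zero on $\theta$. Let $\Vol(\theta)$ be its lattice volume, normalized to be $1$ on a unimodular simplex. We include the empty face, with dimension $-1$ and volume $1$.

\begin{theorem}[Main Theorem]\label{main}
All the subsets of $Y$ appearing below are admissible, and the following formulas hold.
\begin{itemize}
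\item If $Y$ is arbitrary and $V$ is ample, then
$$
\iota_*\E=\E_Y+\big(\chi(X)-\chi(Y)\big)\,\E_{\mathrm{point}} .
$$
\item If $Y=G/P$ and $V$ is a direct sum of globally generated irreducible homogeneous bundles, then
$$
\iota_*\E=\sum_{F\subseteq F'}(-1)^{\dim F'-\dim F}\,\frac{\chi_{F'}}{\chi(Y_{F'})}\;\E_{Z_F},
$$
where the sum is over pairs of nonempty faces of $\Pi$.
\item If $Y$ is toric and $V$ is a direct sum of nef line bundles, then
$$
\iota_*\E=\sum_{\theta}(-1)^{\dim\theta+1}\Vol(\theta)\;\E_{Z_\theta},
$$
where the sum is over all faces of $\Theta$, and $Z_\theta$ is a fibre of $\phi$ with
$$H^*(Z_\theta)=H^*(Y)/(D_i:i\in I_\theta).$$
\end{itemize}
\end{theorem}

By Lemma \ref{restricted} these formulas determine $\E$. The one exception is an ample bundle that is not globally generated, for which we claim only $\iota_*\E$. On a Grassmannian the second case reads as follows.

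\begin{corollary}\label{grass}
Let $Y=\mathrm{Gr}(k,N)$ and let $V$ be a direct sum of Schur functors of the dual tautological subbundle. For $0\le i\le k$, let $X_i\subset\mathrm{Gr}(i,N)$ be the zero locus of a general section of the same sum of Schur functors. Then
$$
\iota_*\E=\sum_\lambda\epsilon_{k-\ell(\lambda)}\;\sigma_\lambda^\vee\bullet\sigma_\lambda,\qquad
\epsilon_t=\sum_{i=0}^t(-1)^{t-i}\binom{N-i-1}{t-i}\chi(X_i),
$$
where $\sigma_\lambda$ runs over the Schubert classes and $\ell(\lambda)\le k$ is the number of parts of $\lambda$.
\end{corollary}

This applies, for example, to the variety of linear spaces on a general complete intersection, whenever it is nonempty of the expected dimension.

Theorem \ref{main} comes from a formula valid for every semiample bundle. The section $s$ defines a function $w(u)=u(s)$ on $\T$, and hence a function on $\A$, also written $w$. For a constructible function $\varphi$ on $\A$ put
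$$
\Phi(\varphi)=\varphi(0)-\int_{\{w=1\}}\varphi\,d\chi,
$$
where the integral is taken with respect to the Euler characteristic.

\begin{theorem}[Gauss--Bonnet formula]\label{GB}
Let $V$ be semiample and let $a\in H^*(Y)$ be even. For each $x\in\A$ there is a canonical operator $a\bullet$ on $H^*(Z_x)$, independent of $s$, such that the pull-back $H^*(Y)\to H^*(Z_x)$ commutes with $a\bullet$. Its supertrace $t_a(x)$ is a constructible function of $x$, and
$$
\int_X\E\cup\iota^*a=\Phi(t_a).
$$
\end{theorem}

Several ingredients of the proof have a history. Replacing $X$ by the pair $(\T,w)$ is the idea behind quantum Serre duality \cite{CoG,IMM,Sh} and behind $p$-fields \cite{CL}. A comparison of this kind is anticipated in the introduction of \cite{IMM}, and its topological form is known as dimensional reduction \cite{Da}. We let quantum multiplication act by convolution, as in \cite{CG,BMO}. At $q=\tau=0$ the toric formula is an Euler characteristic formula of the type found in \cite{BD}. Its quantum terms resemble the mixed Higgs--Coulomb branches of the physics literature \cite{GMS}.

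\subsection{Application: Fano complete intersections and virtual Tevelev degrees}

\subsubsection{Fano complete intersections}\label{sec:fano-intro}

Let $\tau=0$. In the toric case, suppose that $-K_Y-\sum_jL_j$ is ample, and write $d(\beta)$ for its degree on $\beta$. Put
$$
n_\beta=\frac{\prod_j(L_j\cdot\beta)!}{\prod_{i\le n}(D_i\cdot\beta)!}
$$
if $d(\beta)=1$ and $D_i\cdot\beta\ge0$ for all $i\le n$, and put $n_\beta=0$ otherwise. For a divisor class $D$ let
$$
\widehat D=D+\sum_\beta(D\cdot\beta)\,n_\beta\,q^\beta .
$$
By Givental's mirror theorem \cite{Gi2,CoG}, the ring $QH^*(Y,V)$ is generated by the classes $\widehat D$, which depend linearly on $D$, subject to the relations
\begin{equation}\label{eq:batyrev}
\prod_{\substack{i\le n\\ D_i\cdot\beta>0}}\widehat D_i^{\,D_i\cdot\beta}
=q^\beta\prod_{\substack{i\le n\\ D_i\cdot\beta<0}}\widehat D_i^{\,-D_i\cdot\beta}\;\prod_j\widehat L_j^{\,L_j\cdot\beta}\qquad(\beta\text{ effective}).
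\end{equation}
So no Gromov--Witten invariants remain on the right-hand side of the next formula.

\begin{theorem}\label{fano}
Under these assumptions, for every $a\in QH^*(Y,V)$,
$$
\int_X\E\cup\iota^*a=\sum_\theta(-1)^{\dim\theta+1}\Vol(\theta)\,
\Tr\Big(a\;\Big|\;QH^*(Y,V)/(\widehat D_i:i\in I_\theta)\Big).
$$
\end{theorem}

For products of projective spaces the sum can be carried out. Let $Y=\prod_a\P^{N_a-1}$ and $L_j=\cO(\sum_am_{ja}\H_a)$, with $m_{ja}\ge0$ and $d_a=N_a-\sum_jm_{ja}\ge1$. The class $h_a=\widehat{\H}_a$ equals $\H_a$ if $d_a\ge2$, and $\H_a+q_a\prod_jm_{ja}!$ if $d_a=1$. For $\beta=(\beta_a)$ let $S=\{a:\beta_a>0\}$. Let $X_\beta\subset\prod_{a\notin S}\P^{N_a-1}$ be a general complete intersection of those $L_j$ with $L_j\cdot\beta=0$.

\begin{corollary}\label{products}
For every polynomial $f$, evaluated on the $h_a$ using $\star$,
$$
\int_X\E\cup f(h)=\sum_\beta q^\beta\chi(X_\beta)\,
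\Res\left[f(x)\,\frac{\prod_jl_j^{\,L_j\cdot\beta}}{\prod_{a\in S}x_a^{N_a\beta_a}}\,
\det_{a,b\in S}\Big(\frac{N_a\delta_{ab}}{x_a}-\sum_j\frac{m_{ja}m_{jb}}{l_j}\Big)\right].
$$
Here $x_a=0$ for $a\notin S$, $l_j=\sum_am_{ja}x_a$, and $j$ runs over the indices with $L_j\cdot\beta>0$. The bracket is a Laurent polynomial, and $\Res$ is its coefficient of $\prod_{a\in S}x_a^{-1}$.
\end{corollary}

Finally let $X\subset\P^{r+c}$ be a Fano complete intersection of dimension $r\ge3$, degrees $m_j\ge2$ and index $d=r+c+1-\sum_jm_j$. As in \cite{Ce}, write $\m^{a\m+b}=\prod_jm_j^{am_j+b}$ and $\m!=\prod_jm_j!$.

\begin{corollary}\label{projective}
Let $h=\H$ if $d\ge2$ and $h=\H+\m!\,q$ if $d=1$. Then
$$
\E=\m^{-1}\chi(X)\,h^{\star r}+\big(d-\chi(X)\big)\,\m^{\m-1}q\,h^{\star(r-d)} .
$$
\end{corollary}

For $d\ge2$ this is the main theorem of \cite{Ce}. For $d=1$ it differs from the formula stated there, and Remark \ref{correction} explains why.

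\subsubsection{Virtual Tevelev degrees}

Write any of the formulas of Theorem \ref{main} as $\iota_*\E=\sum_Z\mu_Z\E_Z$. Since $\iota^*$ is multiplicative and $\bullet$ is an action, Equations \eqref{eq:str} and \eqref{eq:EZ} give
\begin{equation}\label{eq:powers}
\int_X\E\star\iota^*a_1\star\dots\star\iota^*a_l=\sum_Z\mu_Z\Str\big((a_1\bullet)\cdots(a_l\bullet)\mid H^*(Z)\big)
\end{equation}
for all even $a_i$. Suppose that $\tau=0$, that $V$ is globally generated, and that $X$ is connected with point class $\mathsf P$. By \cite{BP},
$$
\sum_\beta\mathrm{vTev}^X_{g,n,\beta}\,q^{\iota_*\beta}=\int_X\mathsf P^{\star n}\star\E^{\star g}.
$$
Both $\mathsf P$ and $\E$ are restricted from $Y$. So for every $g\ge1$ this series is given by Equation \eqref{eq:powers}, with $n$ lifts of $\mathsf P$ and $g-1$ lifts of $\E$.

\section{A preliminary computation}\label{sec:prelim}

In this section we construct one correspondence on $\T$ which induces both $\iota^*a\star$ on $H^*(X)$ and $a\bullet$ on $H^*(Y)$.

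Homology means Borel--Moore homology, and we use Poincar\'e duality on smooth varieties without comment. For a complex vector bundle $\mathcal B$ with a continuous section $v$, let $e(\mathcal B,v)$ be the pull-back of the Thom class by $v$. It is a cohomology class with support in $v^{-1}(0)$. It is multiplicative in direct sums. As a class with support in a given closed set, it is unchanged by homotopies of $v$ whose zeros stay in that set. If $p$ is the projection of the total space of $\mathcal B$ and $u$ is the tautological section, then
\begin{equation}\label{eq:thom}
e(p^*\mathcal B,u-v)\cap p^*\xi=v_*\xi
\end{equation}
for every homology class $\xi$ of the base. With rational coefficients these facts hold on Deligne--Mumford stacks.

Fix $M=\oM_{0,n}(Y,\beta)$ with $n\ge2$, and a class $\xi\in H_*(M)$ of even degree. Let $\tilde s$ be the section of $\cV$ induced by $s$, and put $s_i=\rho_i\tilde s=\ev_i^*s$. Let $\cK=\ker\rho_1$, a bundle of rank $k=\int_\beta c_1(V)$. Define operators on $H^*(X)$ and $H^*(Y)$ by
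\begin{align*}
K_X(\gamma)&=\ev_{2*}\big(\ev_1^*\gamma\cap(e(\cV,\tilde s)\cap\xi)\big),\\
K_Y(b)&=\ev_{2*}\big((\ev_1^*b\cup e(\cK))\cap\xi\big).
\end{align*}
By \cite{KKP}, the class $e(\cV,\tilde s)\cap[M]^{\vir}$ is the virtual class of the space of stable maps to $X$ whose class in $Y$ is $\beta$. Therefore, for
\begin{equation}\label{eq:xi}
\xi=\Big(\ev_3^*a\cup\prod_{j>3}\ev_j^*\tau\Big)\cap[M]^{\vir},
\end{equation}
the operators $K_X$ and $K_Y$ are the terms of the series defining $\iota^*a\star$ and $a\bullet$.

Let $\mathbf p:\mathbf T\to M$ be the total space of $\ev_1^*V^\vee\oplus\ev_2^*V^\vee$, with tautological sections $u_1,u_2$. They define a proper map $(u_1,u_2):\mathbf T\to\T\times\T$. Consider the section
$$
\nu=\rho_1^*u_1-\rho_2^*u_2
$$
of $\mathbf p^*\cV^\vee$.

\begin{lemma}\label{chain}
The map $(u_1,u_2)$ sends $\nu^{-1}(0)$ into $\T\times_\A\T$.
\end{lemma}
\begin{proof}
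Take a point of $\nu^{-1}(0)$ over a stable map $f:C\to Y$. Let $C_0\subset C$ be the chain of components joining the markings $p_1$ and $p_2$. Sections of $f^*V$ on $C_0$ extend to $C$, because $f^*V$ is globally generated on each component. So the functional $v\mapsto u_1(v(p_1))-u_2(v(p_2))$ vanishes on $H^0(C_0,f^*V)$.

The bundle $\omega_{C_0}(p_1+p_2)$ is trivialized by the form with residues $1$ and $-1$. Serre duality thus identifies our functional with the image of $(u_1,u_2)$ under the connecting map
$$
V^\vee_{f(p_1)}\oplus V^\vee_{f(p_2)}\to H^1\big(C_0,f^*V^\vee(-p_1-p_2)\big).
$$
Hence $u_1$ and $u_2$ are the values of a section of $f^*V^\vee$ on $C_0$. This section is a map from a complete connected curve to $\T$, and $\phi$ contracts it.
\end{proof}

We can therefore define
$$
\zeta=(-1)^k(u_1,u_2)_*\big(e(\cV^\vee,\nu)\cap\mathbf p^*\xi\big)\in H_*(\T\times_\A\T).
$$
Since $\T$ is smooth and $\phi$ is proper, such a class is the same as a graded endomorphism $K$ of $R\phi_*\Q_\T$ in the constructible derived category \cite[Section 8.6]{CG}. It has even degree and does not depend on $s$. For open sets $B'\subset B\subset\A$ it acts on $H^*(\phi^{-1}B,\phi^{-1}B')$ by
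$$
K(b)=\mathrm{pr}_{2*}(\mathrm{pr}_1^*b\cap\zeta).
$$
By proper base change it also acts on $H^*(\phi^{-1}B)$ for every locally closed $B$, and in particular on each $H^*(Z_x)$. These actions commute with restriction maps and connecting maps.

Let $p:\T\to Y$ be the projection and let $\T^+=\{\mathrm{Re}\,w>0\}\subset\T$. Choose a Hermitian metric on $V$, and let $\bar s:Y\to\T$ be the smooth section dual to $s$, so that $w\circ\bar s=|s|^2$. The fibres of $\T^+$ are half-spaces over $Y\setminus X$ and are empty over $X$. Hence $p$ and $\bar s$ are inverse homotopy equivalences between $(\T,\T^+)$ and $(Y,Y\setminus X)$. Together with the Thom isomorphism this gives
\begin{equation}\label{eq:isos}
H^*(\T)\cong H^*(Y),\qquad H^*(\T,\T^+)\cong H^*(Y,Y\setminus X)\cong H^{*-2c}(X).
\end{equation}

\begin{proposition}\label{reduction}
Under the isomorphisms \eqref{eq:isos}, $K$ acts on $H^*(Y)$ as $K_Y$ and on $H^*(X)$ as $K_X$.
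\end{proposition}
\begin{proof}
Let $b$ lie in $H^*(Y)$ or in $H^*(Y,Y\setminus X)$. In the second case we keep track of supports throughout. In homological terms, $\bar s^*$ is cap product with $e(p^*V^\vee,u-\bar s)$ followed by projection to $Y$. Put $\bar s_2=\ev_2^*\bar s$. The projection formula gives
$$
\bar s^*K(p^*b)=(-1)^k(\ev_2\circ\mathbf p)_*\Big(\big(\ev_1^*b\cup e(\cV^\vee,\nu)\cup e(\ev_2^*V^\vee,u_2-\bar s_2)\big)\cap\mathbf p^*\xi\Big).
$$
Choose a Hermitian metric on $\cV$, and use it to split $\cV=\cK\oplus\ev_1^*V$ with $\rho_1$ the second projection. In this splitting and its dual, write
$$
\tilde s=(t,s_1),\qquad\rho_2^*\bar s_2=(\kappa,\kappa').
$$
By Equation \eqref{eq:thom}, the last Euler class sets $u_2=\bar s_2$. Then $\nu=(-\kappa,u_1-\kappa')$, and a second use of Equation \eqref{eq:thom} sets $u_1=\kappa'$. Multiplication by $-1$ preserves complex orientations, so
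\begin{equation}\label{eq:reduced}
\bar s^*K(p^*b)=(-1)^k\ev_{2*}\Big(\big(\ev_1^*b\cup e(\cK^\vee,\kappa)\big)\cap\xi\Big).
\end{equation}
For $b\in H^*(Y)$ this is $K_Y(b)$.

Now let $b$ correspond to $\gamma\in H^*(X)$. Put $M_1=\{s_1=0\}$ and $M_{12}=\{s_1=s_2=0\}$. As $s$ is transverse, the Thom class of $X$ is $e(V,s)$. Therefore
$$
\ev_1^*b\cap\xi=\ev_1^*\gamma\cap\big(e(\ev_1^*V,s_1)\cap\xi\big)\in H_*(M_1).
$$
On $M_1$ we have $\tilde s=t$, and so
$$
\kappa(t)=\bar s_2(\rho_2\tilde s)=|s_2|^2 .
$$
Let $\bar t$ be the section of $\cK^\vee$ dual to $t$. On $M_1\setminus M_{12}$, every convex combination of $\kappa$ and $\bar t$ takes a positive value on $t$, and thus does not vanish. It follows that
$$
e(\cK^\vee,\kappa)=e(\cK^\vee,\bar t)=(-1)^ke(\cK,t)\quad\text{in }H^*(M_1,M_1\setminus M_{12}).
$$
The sign comes from the antilinearity of the isomorphism $\cK\cong\cK^\vee$. Finally $e(\cK,t)\cup e(\ev_1^*V,s_1)=e(\cV,\tilde s)$, and $\ev_2$ maps $M_{12}$ to $X$. So the right-hand side of Equation \eqref{eq:reduced} equals $K_X(\gamma)$ in $H_*(X)$.
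\end{proof}

\section{Proof of the main theorem}

\subsection{Plan of the proof}

We first prove Theorem \ref{GB}. In each case of Theorem \ref{main} the fibres $Z_x$ embed in $Y$. We then find a finite partition of $\A$ into constructible sets $O$ such that, for $x\in O$, the map $H^*(Y)\to H^*(Z_x)$ is onto and its kernel depends only on $O$.

Let $Z_O$ be one of the fibres over $O$. By Theorem \ref{GB} it is admissible, and by Equation \eqref{eq:EZ} the value of $t_a$ on $O$ is $\int_Y\E_{Z_O}\cup a$. Hence
\begin{equation}\label{eq:plan}
\iota_*\E=\sum_O\Phi(\mathbf 1_O)\,\E_{Z_O}.
\end{equation}
It will remain to compute the integers $\Phi(\mathbf 1_O)$. The class $\iota_*\E$ is deformation invariant, so we may take $s$ general in $\Gamma$.

\subsection{The Gauss--Bonnet formula}

\begin{lemma}\label{euler}
Let $\mathcal F$ be a bounded constructible complex on a complex algebraic variety $B$, and let $K$ be a graded endomorphism of $\mathcal F$. Then $x\mapsto\Str(K\mid\mathcal F_x)$ is constant on the connected strata of any stratification adapted to $\mathcal F$, and
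$$
\Str\big(K\mid H^*(B,\mathcal F)\big)=\int_B\Str(K\mid\mathcal F_x)\,d\chi .
$$
\end{lemma}
\begin{proof}
Only the degree zero part of $K$ contributes to the supertraces. The first assertion holds because an endomorphism of a local system has locally constant trace. For the second, the hypercohomology spectral sequence reduces us to a single sheaf. After tensoring with $\C$, this sheaf is a finite direct sum of generalized eigensheaves of $K$. On each summand $\mathcal G$ the claim is a multiple of the identity $\chi(B,\mathcal G)=\int_B\dim\mathcal G_x\,d\chi$; see \cite[Section 4.1]{Di}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GB}]
Proposition \ref{reduction} and the long exact sequence of the pair $(\T,\T^+)$ give
$$
\Str K_X=\Str K_Y-\Str\big(K\mid H^*(\T^+)\big).
$$
The restriction $H^*(\T)\to H^*(Z_0)$ is an isomorphism, so $\Str K_Y=\Str(K\mid H^*(Z_0))$. Scaling the fibres identifies $\T^+$ with the product of a half-plane and the hypersurface $\{w=1\}\subset\T$. So restriction to this hypersurface is an isomorphism too. Applying Lemma \ref{euler} to $R\phi_*\Q_\T$ on $\{w=1\}\subset\A$, we obtain
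$$
\Str K_X=\Phi\big(x\mapsto\Str(K\mid H^*(Z_x))\big).
$$
Now take $\xi$ as in Equation \eqref{eq:xi}. Define $a\bullet$ on $H^*(Z_x)$ to be the sum of the resulting operators $K$, with coefficients $q^\beta/(n-3)!$. It is compatible with $a\bullet$ on $H^*(Y)=H^*(\T)$ by Proposition \ref{reduction}. Summing the last identity and using Equation \eqref{eq:str} completes the proof.
\end{proof}

\subsection{Computation for ample bundles}

The fibre over $0$ is $Y$, and all other fibres are points. The hypersurface $\{w=1\}$ is a bundle of affine spaces over $Y\setminus X$. Thus
$$
\Phi(\mathbf 1_{\{0\}})=1,\qquad\Phi(\mathbf 1_{\A\setminus\{0\}})=\chi(X)-\chi(Y),
$$
and Equation \eqref{eq:plan} is the first formula of Theorem \ref{main}.

\subsection{Computation for flag varieties}

We begin with the standard properties of the subvarieties $Z_F$. A face $F$ is the set where some cocharacter $\eta$ attains its maximum on $\Pi$. The space $U_F$ is stable under the parabolic subgroup attached to $\eta$, and it is irreducible under the Levi subgroup. The set $Z_F$ is a union of components of the fixed locus of $\eta$ in $Y$, and each component is a closed Levi orbit. Since $\P(U_F)$ contains only one closed Levi orbit, $Z_F$ is a closed orbit of the parabolic subgroup.

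A parabolic subgroup has exactly one closed orbit in $Y$, because a Borel subgroup has exactly one fixed point. Consequently:
\begin{itemize}
\item the translates of the $Z_F$ are exactly the closed orbits in $Y$ of the parabolic subgroups of $G$;
\item the stabilizer of $Z_F$ is parabolic, and the torus-fixed points of $Y_F$ are the $Z_{F''}$ with $F''$ conjugate to $F$ under the Weyl group, which we write as $F''\sim F$;
\item $Z_F\subseteq Z_{F'}$ if and only if $F\subseteq F'$, since the torus-fixed points of $Z_F$ correspond to the vertices of $F$.
\end{itemize}

\begin{lemma}\label{fibres}
Every nonempty fibre of $\T\to\Gamma^\vee$ is a translate of some $Z_F$.
\end{lemma}
\begin{proof}
For $y\in Y$ let $P_y$ be its stabilizer and $N_y$ the unipotent radical of $P_y$. By the Borel--Weil theorem, each irreducible summand of $V$ contributes an irreducible summand of $\Gamma^\vee$. The $N_y$-invariants of an irreducible $G$-module form its unique irreducible $P_y$-submodule. Hence $V_y^\vee=(\Gamma^\vee)^{N_y}$. The fibre over $x\in\Gamma^\vee$ is therefore
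$$
Z_x=\{y\in Y:N_y\subset H\},
$$
where $H$ is the identity component of the stabilizer of $x$.

Let $Q$ be minimal among the parabolic subgroups containing $H$, and let $Z$ be its closed orbit in $Y$. Take $y\in Z_x$. The group $(P_y\cap Q)N_y$ is parabolic \cite[Proposition 14.22]{Bo}. It equals $P_y\cap Q$, since $N_y\subset H\subset Q$. So the orbit $Qy$ is complete, and $y\in Z$. This proves $Z_x\subseteq Z$.

Let $\overline Q$ be the quotient of $Q$ by its radical. Then $Z=\overline Q/\overline P$, where $\overline P$ is the image of $P_y\cap Q$. The groups $P_y$ and $Q$ contain a common Borel subgroup, and a comparison of roots shows that the image of $N_y$ is the unipotent radical $\overline N$ of $\overline P$.

By minimality of $Q$, the image $\overline H$ of $H$ lies in no proper parabolic subgroup of $\overline Q$. It is therefore reductive \cite{BT}, and the Killing form of $\overline{\mathfrak q}$ is nondegenerate on $\overline{\mathfrak h}$. From $\overline{\mathfrak n}\subset\overline{\mathfrak h}$ we get
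$$
\overline{\mathfrak q}=\overline{\mathfrak h}+\overline{\mathfrak h}^{\perp}\subseteq\overline{\mathfrak h}+\overline{\mathfrak n}^{\perp}=\overline{\mathfrak h}+\overline{\mathfrak p}.
$$
Thus $Hy$ is open in $Z$. As $Z_x$ is closed and $H$-stable, $Z_x=Z$.
\end{proof}

In particular these fibres are connected, so $\A\to\Gamma^\vee$ is injective and they are the fibres of $\phi$. Each is a translate of a Schubert variety, so $H^*(Y)$ surjects onto its cohomology. The kernel is unchanged by translation, since $G$ is connected.

Let $O_F\subset\A$ be the set of $x$ for which $Z_x$ is a translate of $Z_F$. It is constructible, because the condition that $Z_x$ contain a translate of a given $Z_{F'}$ is closed. There are $\chi(Y_F)$ faces conjugate to $F$. So if we put
$$
\mu_F=\Phi(\mathbf 1_{O_F})/\chi(Y_F),
$$
then Equation \eqref{eq:plan} becomes $\iota_*\E=\sum_F\mu_F\E_{Z_F}$, summed over all nonempty faces.

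\begin{lemma}\label{weights}
Let $g_F(x)=\chi(\{Z\in Y_F:Z\subseteq Z_x\})$. Then $\Phi(g_F)=\chi_F$.
\end{lemma}
\begin{proof}
Since $V^\vee$ is a subbundle of $\cO\otimes\Gamma^\vee$, we have
$$
H^0(Z,V^\vee)=\{x\in\Gamma^\vee:Z\subseteq Z_x\}.
$$
So $V_F$ is a quotient of $\cO\otimes\Gamma$, and the total space of $V_F^\vee$ is the set of pairs $(Z,x)$ with $Z\subseteq Z_x$. The general element $s$ gives a transverse section of $V_F$. Its zero locus $X_F$, which may be empty, has Euler characteristic $\chi_F$. The pairs $(Z,x)$ with $w(x)=1$ form a bundle of affine spaces over $Y_F\setminus X_F$. Projecting them to $x$ gives
$$
\int_{\{w=1\}}g_F\,d\chi=\chi(Y_F)-\chi_F .
$$
Since $g_F(0)=\chi(Y_F)$, the lemma follows.
\end{proof}

Counting torus-fixed points shows that the value of $g_F$ on $O_{F'}$ is the number of faces $F''\sim F$ contained in $F'$. By Lemma \ref{weights},
$$
\chi_F=\sum_{F''\sim F}\ \sum_{F'\supseteq F''}\mu_{F'}=\chi(Y_F)\sum_{F'\supseteq F}\mu_{F'} .
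$$
The M\"obius function of the face lattice of a polytope is $(-1)^{\dim F'-\dim F}$. Hence
$$
\mu_F=\sum_{F'\supseteq F}(-1)^{\dim F'-\dim F}\frac{\chi_{F'}}{\chi(Y_{F'})},
$$
which proves the second formula of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{grass}]
Let $\mathbb S$ be the given sum of Schur functors. For $x\in\mathbb S(\C^N)$ there is a smallest subspace $R\subset\C^N$ with $x\in\mathbb S(R)$. If $\dim R=j\le k$, then $Z_x\cong\mathrm{Gr}(k-j,N-j)$ consists of the $k$-planes containing $R$. Let $\mu_j$ be the value of $\Phi$ on the indicator function of the set of such $x$.

Apply Lemma \ref{weights} to the variety of $k$-planes containing a fixed $i$-plane. Its translates are parametrized by $\mathrm{Gr}(i,N)$, and we get $\chi(X_i)=\sum_{j\le i}\binom{N-j}{i-j}\mu_j$. By binomial inversion,
$$
\mu_j=\sum_{i\le j}(-1)^{j-i}\binom{N-i}{j-i}\chi(X_i).
$$
The $\sigma_\lambda$ with $\ell(\lambda)\le k-j$ restrict to a basis of $H^*(Z_x)$, and the others restrict to zero. So the coefficient of $\sigma_\lambda^\vee\bullet\sigma_\lambda$ in Equation \eqref{eq:plan} is $\sum_{j\le k-\ell(\lambda)}\mu_j=\epsilon_{k-\ell(\lambda)}$.
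\end{proof}

\subsection{Computation for toric varieties}

Here $\T$ is a smooth toric variety. Its ray generators are $\ell_1,\dots,\ell_{n+c}$, and its toric divisors have classes $D_1,\dots,D_{n+c}$. Since the $L_j$ are nef, the cone $\{\ell_i\ge0\text{ for all }i\}$ is the cone over $\Theta$. Its lattice points form a monomial basis of $H^0(\T,\cO)$. So $\A$ is an affine toric variety with one orbit $O_\theta$, of dimension $\dim\theta+1$, for each face $\theta$. The empty face gives $O_\emptyset=\{0\}$.

\begin{lemma}
For $x\in O_\theta$, restriction induces an isomorphism $H^*(Y)/(D_i:i\in I_\theta)\cong H^*(Z_x)$.
\end{lemma}
\begin{proof}
Invert a monomial in the relative interior of the cone over $\theta$. This gives an affine open subset of $\A$ whose closed orbit is $O_\theta$. Its preimage in $\T$ is the complement of the toric divisors indexed by $I_\theta$. The fan of this preimage consists of the cones all of whose rays have index outside $I_\theta$.

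Split the lattice along the span of this fan. Over our open set, $\phi$ becomes a product map $\T_\theta\times O_\theta\to\A_\theta\times O_\theta$. Here $\T_\theta$ is a smooth toric variety, projective over an affine toric variety $\A_\theta$ with a fixed point, and $Z_x$ is the fibre over that point. A one-parameter subgroup contracts $\A_\theta$ to the fixed point, so $H^*(Z_x)=H^*(\T_\theta)$.

The cohomology of such a toric variety is generated by the toric divisors, modulo the linear relations and the Stanley--Reisner relations \cite[Section 2]{HS}. This applies to both $\T$ and $\T_\theta$. The presentation for $\T_\theta$ is obtained from the one for $\T$ by setting $D_i=0$ for $i\in I_\theta$.
\end{proof}

Let $\theta\ne\emptyset$. Up to a scalar, the restriction of $w-1$ to the torus $O_\theta$ is a general Laurent polynomial whose Newton polytope is the pyramid over $\theta$ with apex $0$. This pyramid has lattice height one, so its normalized volume is $\Vol(\theta)$.

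A general hypersurface in $(\C^*)^e$ has Euler characteristic $(-1)^{e-1}$ times the normalized volume of its Newton polytope \cite{Ko,Kh}. Therefore
$$
\Phi(\mathbf 1_{O_\theta})=-\chi\big(O_\theta\cap\{w=1\}\big)=(-1)^{\dim\theta+1}\Vol(\theta).
$$
Also $\Phi(\mathbf 1_{O_\emptyset})=1$. Equation \eqref{eq:plan} now gives the third formula, and Theorem \ref{main} is proved. \qed

\section{Fano complete intersections}

We keep the assumptions of Section \ref{sec:fano-intro}. The first step is to identify the modules $H^*(Z)$ with quotients of the ring $QH^*(Y,V)$.

\begin{lemma}\label{shift}
For every divisor class $D$ we have $\widehat D\bullet1=D$.
\end{lemma}
\begin{proof}
By the divisor equation,
$$
D\bullet1=D+\sum_{\beta\ne0}(D\cdot\beta)\,q^\beta\,\ev_{2*}\big(e(\ker\rho_1)\cap[\oM_{0,2}(Y,\beta)]^{\vir}\big).
$$
The push-forward has complex degree $1-d(\beta)$. It vanishes unless $d(\beta)=1$, and then it is a number. We must show that this number is $-n_\beta$. Put $k_j=L_j\cdot\beta$ and $k=\sum_jk_j$.

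Let $M_y$ be the fibre of $\oM_{0,1}(Y,\beta)$ over a point $y\in Y$. It has virtual dimension $k-1$. If $k=0$ our number is thus zero. So is $n_\beta$, because the relation $\sum_i(D_i\cdot\beta)b_i=0$ cannot have nonnegative coefficients with sum $1$. Assume from now on that $k>0$.

Since $d(\beta)=1$, the universal curve $\pi:\mathcal C\to M_y$ is a $\mathbb P^1$-bundle with a section $\Sigma$. It is the fibre of $\ev_2$ over $y$, and on it $\ev_1=f$. Let $\psi$ be the cotangent class of $\Sigma$, and put $z=[\Sigma]+\psi$. Then $z^2=z\psi$ and $\pi_*z=1$. The bundle $f^*L_j$ is trivial on $\Sigma$, so $c_1(f^*L_j)=k_jz$. Filtering by order of vanishing along $\Sigma$ shows that $\pi_*f^*L_j$ has Chern roots $0,\psi,\dots,k_j\psi$. Hence $e(\ker\rho_1)$ is the part $g(z,\psi)$ of degree $k$ in
$$
\prod_j\frac{(1+\psi)(1+2\psi)\cdots(1+k_j\psi)}{1+k_jz}.
$$
We have $g(\psi,\psi)=0$ and $g(0,\psi)=\psi^k\prod_jk_j!$. It follows that
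$$
\pi_*g(z,\psi)=\frac{g(\psi,\psi)-g(0,\psi)}{\psi}=-\psi^{k-1}\prod_jk_j! .
$$
Finally, $Y$ is a Fano toric variety. By \cite{Gi2}, the integral of $\psi^{k-1}$ over $[M_y]^{\vir}$ is $1/\prod_{i\le n}(D_i\cdot\beta)!$ if all these $D_i\cdot\beta$ are nonnegative, and is zero otherwise.
\end{proof}

\begin{lemma}\label{quotient}
Let $Z$ be admissible, and suppose that the kernel of $H^*(Y)\to H^*(Z)$ is generated by a set $\mathcal D$ of divisor classes. Then, as modules over $QH^*(Y,V)$,
$$
H^*(Z)\cong QH^*(Y,V)/(\widehat D:D\in\mathcal D).
$$
\end{lemma}
\begin{proof}
By Lemma \ref{shift}, the module map $a\mapsto(a\bullet1)|_Z$ factors through the quotient. The induced map is an isomorphism modulo $q$, and its target is free over the Novikov ring. It is therefore an isomorphism, by Nakayama's lemma.
\end{proof}

Theorem \ref{fano} follows from Lemma \ref{quotient}, Equation \eqref{eq:EZ} and the third formula of Theorem \ref{main}.

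\begin{proof}[Proof of Corollary \ref{products}]
A nonzero vector of $L_j^\vee$, viewed in $H^0(Y,L_j)^\vee$, determines the coordinates of its base point in the factors with $m_{ja}>0$, and leaves the others free. So every fibre of $\phi$ is a translate of $\prod_{a\in A}\P^{N_a-1}$ for some set of indices $A$. Let $\mu_A$ be the corresponding coefficient in Equation \eqref{eq:plan}.

By Lemma \ref{quotient} and Relations \eqref{eq:batyrev}, the cohomology of this fibre is the algebra with generators $x_a$, for $a\in A$, and relations
$$
R_a=x_a^{N_a}(1-v_a),\qquad v_a=q_a\,x_a^{-N_a}\prod_jl_j^{m_{ja}} .
$$
Here $x_b=0$ for $b\notin A$. Each $R_a$ is $x_a^{N_a}$ plus terms of lower degree in $x$. By the logarithmic residue formula \cite{AY}, the trace of $f$ on this algebra is the residue of $f\bigwedge_{a\in A}d\log R_a$, expanded using
$$
d\log R_a=N_a\frac{dx_a}{x_a}-\sum_{e\ge1}v_a^{e-1}\,dv_a .
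$$
The coefficient of $q^\beta$ vanishes unless $S\subseteq A$. In that case each $a\in A\setminus S$ contributes a simple pole, which sets $x_a=0$ and gives a factor $N_a$. Moreover
$$
-\frac{\partial\log v_a}{\partial x_b}=\frac{N_a\delta_{ab}}{x_a}-\sum_j\frac{m_{ja}m_{jb}}{l_j}.
$$
So the indices in $S$ contribute exactly the residue in the statement. Its total coefficient is
$$
\sum_{A\supseteq S}\mu_A\prod_{a\in A\setminus S}N_a .
$$
This is $\Phi(g_F)$ for a face with $Z_F=\prod_{a\in S}\P^{N_a-1}$. By Lemma \ref{weights} it equals $\chi(X_\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
Put $Q=\m^\m q$. By Corollary \ref{products}, the integral $\int_X\E\cup h^{\star j}$ equals $\chi(X)$ for $j=0$, equals $d\,Q^{j/d}$ for $j$ a positive multiple of $d$, and vanishes otherwise.

Givental's relation \cite{Gi1} reads $h^{\star(r+1)}=Q\,h^{\star(r+1-d)}$. It shows that $\int_Xh^{\star j}=\m^1Q^e$ if $j=r+ed$ with $e\ge0$, and that this integral vanishes otherwise. The class in the statement therefore has the same pairing as $\E$ with every $h^{\star j}$. These powers span the restricted cohomology, so Lemma \ref{restricted} completes the proof.
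\end{proof}

\begin{remark}\label{correction}\normalfont
For $d=1$, Corollary \ref{projective} gives
$$
\int_X\E\cup\H=\big(\m^\m-\chi(X)\,\m!\big)q,
$$
whereas the formula in the April 2022 version of \cite{Ce} gives $(\m^\m-(r+1)\m!)q$. The argument there assumes that $\H\star$ annihilates the primitive contribution to $\E$. In index one it is $h\star$ that does so (see also \cite{Hu}). Indeed, by Givental's relation, $\H\star$ is injective in this case.

The quartic threefold provides an independent check. Its Euler characteristic is $-56$, so the two values are $1600q$ and $160q$. The coefficient of $q$ is the intersection number of $\oM_{0,2}(X,1)$ with the diagonal of $X\times X$. For general $X$ the lines form a smooth curve $B$ of genus $801$ \cite{Te}. By the excess intersection formula, the number is $c_2$ of the bundle on the universal line whose fibres are the normal spaces to the lines. This bundle contains the pull-back of $T_B$, with a quotient of degree $-1$ on each line. Thus $c_2=2\cdot801-2=1600$.

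The index one formula for virtual Tevelev degrees in \cite{Ce} changes accordingly. We have $h^{\star r}\star\E=\m^{-1}h^{\star2r}$, so its factor $\big(1-\m^{-r\m}(\m!)^r(r+1-\chi(X))\big)^g$ should be replaced by $1$, and the discrepancy should be computed from Corollary \ref{projective}.
\end{remark}

\end{document}
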